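\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}

\title[A simple knapsack algorithm for convex polygons]{A simple polynomial time approximation for the two-dimensional knapsack problem for convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of packing a most valuable subset of given convex polygons into a square, where each polygon may be rotated by any angle. Merino and Wiese gave an $O(1)$-approximation algorithm for it that runs in quasi-polynomial time on polynomially bounded integral input. We give a short and elementary proof of their theorem, and our algorithm even runs in polynomial time, with no bound on the input numbers. The main step is to show that, up to a constant factor, polygons that are almost as long as the diagonal of the square can be packed in strips parallel to the diagonal. Choosing them is then a classical scheduling problem with deadlines.
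\end{abstract}

\maketitle

\section{Introduction}

An instance of the two-dimensional geometric knapsack problem for convex polygons (2DKP) consists of an integer $N$ and a set $\PP=\{P_1,\dots,P_n\}$ of convex polygons with non-empty interiors and rational vertices. Each $P_i$ has a rational weight $w_i>0$, and $w(\PP')$ denotes the total weight of a set $\PP'\subseteq\PP$. A \emph{packing} of $\PP'$ places a rotated and translated copy of each of its polygons in the knapsack $K=[0,N]^2$, so that the copies have disjoint interiors. We look for a packing of maximum weight, and we denote a fixed such packing by $\OPT$.

Most of what is known about geometric knapsack concerns items that stay parallel to the axes. For squares the problem is strongly $\mathsf{NP}$-hard~\cite{LTW} and has an efficient approximation scheme~\cite{HW}. For rectangles, a ratio of $13/7+\epsilon$ can be achieved in polynomial time, and a ratio below $3/2$ if rotations by 90 degrees are allowed~\cite{KKW}.

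Convex polygons and arbitrary angles were first treated by Merino and Wiese~\cite{MW}. Their main theorem is an $O(1)$-approximation for 2DKP in time $(nN)^{(\log nN)^{O(1)}}$ for integral input. With further arguments they obtain time $(nN)^{O(1)}$ for triangles, and polynomial time if the knapsack may be enlarged by a factor $1+\delta$. We know of no other proof of these results. Kar, Khan, and Wiese~\cite[Section~1.2]{KKW} recently noted that, under arbitrary rotations, a polynomial time $O(1)$-approximation is open even for rectangles.

\subsection{Our contribution}

We give one short argument that implies all three of the results of \cite{MW} just mentioned and answers this question.

\begin{thm}\label{thm:main}
2DKP has a deterministic $O(1)$-approximation algorithm whose running time is polynomial in the bit length of the input.
\end{thm}

The difficulty lies with thin polygons that are nearly as long as the diagonal of $K$. Such a polygon may fit although its bounding box does not. In \cite{MW} these polygons are grouped by length. Those with thin enough bounding boxes go into containers, two for each group. Of the others, $\OPT$ contains only $O(\log N)$, and they are found by enumeration after their placements have been discretized. For triangles, two geometric dynamic programs replace the enumeration.

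We need no length groups, discretization, or enumeration of solutions. Draw $K$ with one diagonal horizontal, and define the \emph{deadline} of a polygon to be the largest height above this diagonal at which its lowest point can be placed. We give each selected polygon a horizontal strip of its own, which must begin no higher than its deadline. This is single-machine scheduling, with height in the role of time.

To compare with $\OPT$, we take a line that separates a long polygon from the one below it. The line may be tilted. Our key observation is that if we rotate the polygon together with the line until the line is horizontal, then the room lost at one end of the polygon is regained, to first order, at the other end; see Figure~\ref{fig:level}. As a result, the deadline of the polygon is at least a constant times the area of the polygons of its kind below it. It follows that the long polygons of $\OPT$ split into $O(1)$ feasible schedules and $O(1)$ single polygons.

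Our proof is self-contained. It gives a ratio below $10^4$, which we have not tried to improve. We do not address the remaining result of \cite{MW}, a quasi-polynomial time algorithm that attains weight $w(\OPT)$ in an enlarged knapsack.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.9]
\draw (-1,0)--(0,1)--(1,0);
\draw[dotted] (-1,0)--(1,0);
\draw[dotted] (0,0)--(0,1);
\filldraw[fill=black!20] (-0.97,0.023)--(0.8,0.2)--(0.72,0.28)--(-0.3,0.2)--cycle;
\draw[dashed] (-1.05,0.015)--(1.05,0.225);
\node at (1.03,0.33) {\small $y=t+\theta x$};
\begin{scope}[shift={(2.5,0)}]
\draw (-1,0)--(0,1)--(1,0);
\draw[dotted] (-1,0)--(1,0);
\draw[dotted] (0,0)--(0,1);
\filldraw[fill=black!20] (-0.897,0.103)--(0.881,0.103)--(0.81,0.19)--(-0.213,0.212)--cycle;
\draw[dashed] (-1.05,0.103)--(1.05,0.103);
\end{scope}
\end{tikzpicture}
\caption{The half of the knapsack above a diagonal. A thin polygon above a tilted line (left) also fits above a horizontal line of almost the same central height (right).}
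\label{fig:level}
\end{figure}

\subsection{Other related work}

Several of our ingredients come from \cite{MW}: bounding boxes aligned with a diameter, the area argument for short polygons, stacking along the diagonal, and the distinction between medium and hard polygons, which we use only in the analysis. Their treatment of triangles also measures items along a line through the center of $K$ and distributes them over $O(1)$ packings. The new ingredients are the deadlines and the lower bound on them obtained from Lemma~\ref{lem:level}.

Our subroutines are classical, and we include their short proofs. They are a special case of polygon containment~\cite{Cha}, Next-Fit-Decreasing-Height~\cite{CGJT}, the flush-edge principle familiar from rotating calipers~\cite{Tou}, and the dynamic program for scheduling with deadlines~\cite{LM,Sah}. The analysis uses list scheduling~\cite{Gra}. Abrahamsen et al.~\cite{ACK} also align the orientations of stacked polygons, in their work on packing star-shaped polygons into a container of minimum area. There the container may grow by a constant factor, whereas ours is fixed.

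\section{A constant factor approximation in polynomial time}

We apply the similarity $(x,y)\mapsto((x+y)/N-1,\,(y-x)/N)$ to the whole instance. Coordinates stay rational, and from now on
\[
K=\{(x,y):|x|+|y|\le 1\},
\]
a square of area $2$ and diameter $2$.

Let $a_i$ be the area of $P_i$. Fix a longest segment $D_i$ in $P_i$ and let $\ell_i$ be its length. By maximality, the orthogonal projection of $P_i$ onto the line through $D_i$ is $D_i$ itself. So $P_i$ has a \emph{bounding box} with one side of length $\ell_i$ parallel to $D_i$, and the other of length $h_i\le\ell_i$, the extent of $P_i$ perpendicular to $D_i$. On each side of $D_i$, the polygon contains the triangle spanned by $D_i$ and a farthest point on that side. Hence
\begin{equation}\label{eq:area}
\ell_i h_i\le 2a_i .
\end{equation}

We call $P_i$ \emph{big} if $a_i>1/2500$. Any other polygon is \emph{short} if $\ell_i\le 7/4$ and \emph{long} if $\ell_i>7/4$. Let $\PP_S$ and $\PP_L$ be the sets of short and long polygons. At most $5000$ polygons of $\OPT$ are big, so we can compete with them by packing a single polygon, see Section~\ref{sec:single}.

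\begin{lem}\label{lem:single}
In polynomial time we can decide whether a given polygon fits into $K$, and place it if it does.
\end{lem}

We discard the polygons that do not fit, and let $w_{\max}$ be the largest remaining weight. The short and long polygons are handled in Sections~\ref{sec:short} and~\ref{sec:long}.

\begin{lem}\label{lem:short}
In polynomial time we can pack a set $\PP'_S$ with $w(\OPT\cap\PP_S)\le 129\,w(\PP'_S)$.
\end{lem}

\begin{lem}\label{lem:long}
In polynomial time we can pack a set $\PP'_L$ with $w(\OPT\cap\PP_L)\le 3584\,w(\PP'_L)+9w_{\max}$.
\end{lem}

We output the best of $\PP'_S$, $\PP'_L$, and a single polygon of weight $w_{\max}$. The approximation ratio is at most $5000+129+3584+9<10^4$, which proves Theorem~\ref{thm:main}.

All computations below are exact. Each number that we compute has the form $q+q'\sqrt r$ with rationals $q,q',r$ of polynomial bit length, and two such numbers can be compared by squaring. Quantities that we sum over several polygons are always rational.

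\subsection{Single polygons}\label{sec:single}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Rotate the polygon by an angle $\alpha$. The result has a translate in $K$ if and only if $\langle z-z',(1,\pm1)\rangle\le 2$ for both signs and all pairs $z,z'$ of its vertices. These are rational linear inequalities in $(\cos\alpha,\sin\alpha)$. Their solution set on the unit circle is empty, or is the whole circle, or contains a point at which one of them is tight. Each inequality is tight for at most two angles. It suffices to test these angles and $\alpha=0$.
\end{proof}

\subsection{Short polygons}\label{sec:short}

We pack short polygons into the rectangle $R=[-\frac78,\frac78]\times[-\frac18,\frac18]\subseteq K$.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Enlarge the sides of each bounding box by a factor of at most $2$ so that they become rational and the width stays at most $7/4$. By \eqref{eq:area}, the new box has area $b_i\le 8a_i$ and height at most $2h_i\le2\sqrt{2a_i}<1/16$.

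Sort $\PP_S$ by non-increasing $w_i/b_i$. Let $\PP'_S$ be the shortest prefix whose boxes have total area at least $1/8$. If there is no such prefix, let $\PP'_S=\PP_S$, and the weight bound is trivial. Otherwise let $\rho$ be the last ratio $w_i/b_i$ in the prefix, so that $w(\PP'_S)\ge\rho/8$. The boxes of $\OPT\cap\PP_S$ have total area at most $16$, and hence
\[
w(\OPT\cap\PP_S)\le w(\PP'_S)+16\rho\le129\,w(\PP'_S).
\]

The selected boxes have total area at most $1/8+8/2500<1/7$. Place them by non-increasing height into rows of width $7/4$, and open a new row whenever the next box does not fit. For any row but the first, $7/4$ times its height is at most the area of its first box plus the area of the boxes in the previous row. So the total height is at most $\frac1{16}+\frac47\cdot\frac27<\frac14$, and the rows fit into $R$.
\end{proof}

\subsection{Long polygons}\label{sec:long}

The \emph{slack} of a long polygon $P_i$ is $s_i:=2-\ell_i$. By definition and by \eqref{eq:area},
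\begin{equation}\label{eq:long}
0\le s_i<\tfrac14\qquad\text{and}\qquad h_i\le\tfrac87a_i .
\end{equation}
For any polygon $Q$ let
\[
\lambda(Q):=1-\tfrac12\max_Q\,(y+x)-\tfrac12\max_Q\,(y-x)+\min_Q y .
\]
This value is invariant under translations. If we push $Q$ up into the wedge $y\le 1-|x|$ until both maxima equal $1$, then $\lambda(Q)$ is the height of its lowest point. By lowering $Q$ from there, we see that for each $t$ with $0\le t\le\lambda(Q)$ some translate of $Q$ lies in $K$ and has its lowest point at height $t$.

The \emph{deadline} $d_i$ of $P_i$ is the maximum of $\lambda$ over all rotated copies of $P_i$. It may be negative. The copy inside the box $[-\ell_i/2,\ell_i/2]\times[0,h_i]$ shows that
\begin{equation}\label{eq:box}
d_i\ge 1-(\ell_i/2+h_i)=s_i/2-h_i .
\end{equation}

\begin{lem}\label{lem:deadline}
For each long polygon $P_i$ we can compute in polynomial time a rotated copy $Q_i$ with $\lambda(Q_i)=d_i$. If $d_i\ge0$, then the vertical extent of $Q_i$ is at most $7a_i$.
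\end{lem}

\begin{proof}
Call a rotation angle $\alpha$ \emph{critical} if it gives some edge the slope $0$, $1$, or $-1$. Between consecutive critical angles, the three extrema in the definition of $\lambda$ are attained at fixed vertices, so $1-\lambda$ has the form $c_1\cos\alpha+c_2\sin\alpha$. This function is positive, being the height of a circumscribed triangle, and so its second derivative is negative. Hence $\lambda$ is maximized at a critical angle, and we try all of them.

If $d_i\ge0$, place $Q_i$ in $K\cap\{y\ge d_i\}$. Let $u,v$ be the endpoints of $D_i$ in this placement, with $u_y\le v_y$. Put $X=|v_x-u_x|$ and $Y=v_y-u_y\le 1$. Then $X\ge X^2/\ell_i=\ell_i-Y^2/\ell_i\ge\ell_i-\frac47Y$. On the other hand $X\le(1-u_y)+(1-v_y)$. Using \eqref{eq:box} we get
\[
\ell_i+\tfrac37Y\le X+Y\le 2-2u_y\le 2-2d_i\le \ell_i+2h_i .
\]
Thus the bounding box of $Q_i$ has vertical extent at most $Y+h_i\le\frac{17}3h_i\le 7a_i$.
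\end{proof}

We therefore reserve for $P_i$ a horizontal strip of height $7a_i$.

\begin{defn}
A \emph{stack} is a sequence of distinct long polygons in which, for each member $P_i$, the polygons before $P_i$ have total area at most $d_i/7$. In particular, $d_i\ge 0$ for each member.
\end{defn}

\begin{lem}\label{lem:dp}
In polynomial time we can compute and pack a stack whose weight is at least half the maximum weight of a stack.
\end{lem}

\begin{proof}
Given a stack, let $t_i\le d_i$ be $7$ times the area before $P_i$. Place $Q_i$ in $K$ with its lowest point at height $t_i$. By Lemma~\ref{lem:deadline} it lies in the strip $t_i\le y\le t_i+7a_i$. These strips do not overlap, so we obtain a packing.

A stack is the same as a one-machine schedule of jobs with lengths $7a_i$ that finish by their due dates $d_i+7a_i$, and we find one as in \cite{LM,Sah}. Drop the polygons with $d_i<0$ and sort the others by due date. It suffices to consider stacks in this order, since swapping two neighbors that are out of order preserves feasibility. Let $W$ be the largest remaining weight; some stack has weight at least $W$. Round all weights down to multiples of $W/(2n)$, which costs any stack at most $W/2$. Now scan the polygons, and keep for each of the at most $2n^2+1$ rounded total weights a stack of least area. When $P_i$ is scanned, try to append it to each stack kept so far. At the end, return the kept stack of largest rounded weight.
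\end{proof}

It remains to show that some stack is profitable.

\begin{lem}\label{lem:structure}
All but at most $9$ of the long polygons in $\OPT$ can be partitioned into at most $1792$ stacks.
\end{lem}

Lemmas~\ref{lem:dp} and~\ref{lem:structure} together imply Lemma~\ref{lem:long}.

\subsection{Existence of profitable stacks}

We prepare the proof of Lemma~\ref{lem:structure} with two geometric facts. From now on, $P_i$ and $D_i$ also denote their placed copies. The first fact is that a long polygon runs along one diagonal of $K$ and crosses the other.

\begin{lem}\label{lem:diagonal}
Let a long polygon $P_i$ be placed in $K$ so that the slope of $D_i$ is in $[-1,1]$. Then
\begin{enumerate}
\item[(a)] one endpoint of $D_i$ has $x\le-\frac12$, the other has $x\ge\frac12$, and both have $|y|\le2s_i$;
\item[(b)] every point of $P_i$ has $|y|\le 2s_i+h_i$;
\item[(c)] $P_i$ meets the $y$-axis in a segment $I_i$ of length at least $a_i/4$.
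\end{enumerate}
\end{lem}

\begin{proof}
Let $u,v$ be the endpoints of $D_i$, with $X:=v_x-u_x\ge Y:=|v_y-u_y|$. As $u,v\in K$, we have $Y\le|u_y|+|v_y|\le2-X$. Hence
\[
2-s_i=\sqrt{X^2+Y^2}\le X+Y/2\le1+X/2 ,
\]
that is, $2-X\le2s_i\le\frac12$. This gives (a). Part (b) follows because each point of $P_i$ is within distance $h_i$ of $D_i$.

For (c), let $f(x)$ be the length of the vertical section of $P_i$ at $x$. This function is concave and non-negative on the projection of $P_i$ to the $x$-axis, which contains $[-\frac12,\frac12]$. Therefore $f(x)\le(1+2|x|)f(0)$, and integrating over $[-1,1]$ gives $a_i\le4f(0)$.
\end{proof}

The second fact is the one shown in Figure~\ref{fig:level}.

\begin{lem}\label{lem:level}
Let $P_i$ be placed in $K\cap\{|y|\le\eta\}\cap\{y\ge t+\theta x\}$, where $t\le1$ and $|\theta|\le1$. Then $d_i\ge t-2\eta|\theta|$.
\end{lem}

\begin{proof}
Let $c=1/\sqrt{1+\theta^2}$ and $\sigma=\theta c$, so that $|\sigma|\le c$. Apply the rotation $(x',y')=(cx+\sigma y,\ cy-\sigma x)$. Every point of $P_i$ satisfies $y'=c(y-\theta x)\ge ct$ and
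\begin{align*}
y'+x'&=(c-\sigma)(y+x)+2\sigma y\le c-\sigma+2\eta|\theta|,\\
y'-x'&=(c+\sigma)(y-x)-2\sigma y\le c+\sigma+2\eta|\theta|.
\end{align*}
When we insert these bounds into $\lambda$, the terms $-\sigma$ and $+\sigma$ cancel. We get
\[
d_i\ge1-c-2\eta|\theta|+ct=t+(1-c)(1-t)-2\eta|\theta|\ge t-2\eta|\theta|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
At most one polygon has the origin in its interior, and we set it aside. Let $P_i$ be any other long polygon of $\OPT$. After we rotate the packing by a suitable multiple of 90 degrees, Lemma~\ref{lem:diagonal} applies to $P_i$. The relative interior of $I_i$ lies in the interior of $P_i$, so it avoids the origin. Hence we can choose the rotation such that also $I_i\subseteq\{y\ge0\}$. Call $P_i$ \emph{medium} if $h_i\le s_i/4$ and \emph{hard} otherwise. The four rotations and the two types divide the polygons into eight classes. We split each class into at most one single polygon and $224$ stacks, which proves the lemma.

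Fix a class and apply its rotation. Any two of its polygons are convex with disjoint interiors, so some line separates them weakly. By Lemma~\ref{lem:diagonal}(a) this line is not vertical. Thus the segments $I_i$ do not overlap, and we rename the polygons $P_1,\dots,P_k$ so that their segments appear from bottom to top. We claim that
\begin{equation}\label{eq:claim}
a_1+\dots+a_{i-1}\le32\,d_i\qquad\text{for }i=2,\dots,k.
\end{equation}

Let $y=t+\theta x$ be a line that has $P_{i-1}$ below it and $P_i$ above it. The segments $I_1,\dots,I_{i-1}$ lie between the heights $0$ and $t$. By Lemma~\ref{lem:diagonal}(c),
\begin{equation}\label{eq:below}
a_1+\dots+a_{i-1}\le4t ,
\end{equation}
so it suffices to show that $d_i\ge t/8$. By Lemma~\ref{lem:diagonal}(a), some endpoint of $D_i$ has $\theta x\ge|\theta|/2$ and $y\le 2s_i$, and some endpoint of $D_{i-1}$ has $\theta x\le-|\theta|/2$ and $y\ge-2s_{i-1}$. The former is above the line and the latter is below it, so
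\begin{equation}\label{eq:ends}
t+|\theta|/2\le2s_i\qquad\text{and}\qquad t-|\theta|/2\ge-2s_{i-1}.
\end{equation}
In particular, $0\le t\le2s_i\le\frac12$ and $|\theta|\le1$.

If the class is medium, then \eqref{eq:box} gives $d_i\ge s_i/4\ge t/8$.

If the class is hard, then \eqref{eq:long} and \eqref{eq:below} give $s_{i-1}<4h_{i-1}\le5a_{i-1}\le20t$. By \eqref{eq:ends}, the slope satisfies $|\theta|\le2t+4s_{i-1}\le82t$. Moreover, $P_i$ is hard and not big, so $2s_i+h_i\le9h_i\le11a_i\le1/200$. By Lemma~\ref{lem:diagonal}(b) we may apply Lemma~\ref{lem:level} with $\eta=1/200$, and we obtain $d_i\ge t-\frac{82}{100}t\ge t/8$. This proves \eqref{eq:claim}.

Finally, set $P_1$ aside and start with $224$ empty sequences. For $i=2,\dots,k$, append $P_i$ to a sequence whose current total area is least. By \eqref{eq:claim}, that area is at most $32d_i/224=d_i/7$. Hence every sequence is a stack.
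\end{proof}

\end{document}
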